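\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title[The Hodge bound for the hyper-Kloosterman family]
{A short proof of the Hodge bound for infinite symmetric power
$L$-functions of the hyper-Kloosterman family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei and Yang obtained a lower bound for the $q$-adic Newton polygon of the
infinite symmetric power $L$-functions of the hyper-Kloosterman family by
computing an infinite-dimensional $p$-adic cohomology space. We give a short
proof that computes no cohomology of a symmetric power: the bound comes from an
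injection between two modules of finite length. The proof works for every prime
and removes the factor $1-1/(p-1)$ from their bound, as they conjectured.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime, $q=p^a$, and $\zeta_p\in\bar{\mathbb Q}_p$ a primitive $p$-th
root of unity. Fix $n\ge1$. For $\bar t\in\bar{\mathbb F}_q^*$ of degree
$d=\deg(\bar t)$ over $\mathbb F_q$, the hyper-Kloosterman sums with parameter
$\bar t$ are
$$\Kl_n(\bar t,m):=\sum_{\substack{x_0,\ldots,x_n\in\mathbb F_{q^{dm}}\\
x_0\cdots x_n=\bar t}}\zeta_p^{\Tr(x_0+\cdots+x_n)}\qquad(m\ge1),$$
the trace being taken down to $\mathbb F_p$. By Sperber \cite{SP0,SP1}, and
Adolphson--Sperber \cite{AS} for small $p$, there are
$\pi_0(\bar t),\ldots,\pi_n(\bar t)\in\bar{\mathbb Q}_p$ with
$$\Kl_n(\bar t,m)=(-1)^n\sum_{j=0}^n\pi_j(\bar t)^m,\qquad
\ord_{q^d}\pi_j(\bar t)=j,\qquad|\pi_0(\bar t)-1|_p<1.$$
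For an integer $k\ge1$, the $k$-th symmetric power $L$-function is the Euler
product
$$L(\Sym^k\Kl_n,T):=\prod_{\bar t\in|\mathbb G_m/\mathbb F_q|}\
\prod_{i_0+\cdots+i_n=k}
\frac1{1-\pi_0(\bar t)^{i_0}\cdots\pi_n(\bar t)^{i_n}T^{\deg(\bar t)}}.$$

Its $p$-adic study began with Robba \cite{Ro}. Fu and Wan \cite{FW1} found its
degree and asked for a lower bound for its Newton polygon that does not depend on
$k$. For $n=1$, such a bound was given by Haessig \cite{H17} and sharpened by
Fres\'an--Sabbah--Yu \cite{FSY} and Haessig \cite{H20}. For general $n$, Haessig
and Sperber \cite{HS24} gave one when $p\nmid n+1$ and no sum of $k$ roots of
unity of order dividing $n+1$ vanishes in $\bar{\mathbb F}_p$. Wei \cite{Wei}
extended their result to a weighted family under a similar hypothesis.

For $\kappa\in\mathbb Z_p$, the infinite symmetric power $L$-function is
$$L(\Sym^{\kappa,\infty}\Kl_n,T):=\prod_{\bar t\in|\mathbb G_m/\mathbb F_q|}\
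\prod_{i_1,\ldots,i_n\ge0}
\frac1{1-\pi_0(\bar t)^{i_0}\cdots\pi_n(\bar t)^{i_n}T^{\deg(\bar t)}},$$
where now $i_0:=\kappa-i_1-\cdots-i_n$. Functions of this kind are the building
blocks in Wan's proof \cite{Wan} of Dwork's conjecture on unit root
$L$-functions. If $k\to\infty$ while $k\to\kappa$ in $\mathbb Z_p$, then
\begin{equation}\label{limit}
L(\Sym^k\Kl_n,T)\longrightarrow L(\Sym^{\kappa,\infty}\Kl_n,T)
\quad\text{coefficientwise.}
\end{equation}
Indeed, each coefficient involves finitely many $\bar t$, the factors with
$i_1+\cdots+i_n>k$ are $1$ modulo $q^k$, and
$\pi_0(\bar t)^k\to\pi_0(\bar t)^\kappa$.

Define integers $h_i=h_i(n)$ by
$$\sum_{i\ge0}h_iT^i=\frac1{(1-T^2)(1-T^3)\cdots(1-T^{n+1})}.$$
By the \emph{Hodge polygon} we mean the $q$-adic Newton polygon of
$\prod_{i\ge0}(1-q^iT)^{h_i}$.

\begin{thm}\label{main}
For every prime $p$ and every $\kappa\in\mathbb Z_p$, the Hodge polygon is a
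lower bound for the $q$-adic Newton polygon of
$L(\Sym^{\kappa,\infty}\Kl_n,T)$.
\end{thm}

The main theorem of Wei and Yang \cite[Theorem 1.1]{WY} is this statement for odd
$p$, with each slope $i$ lowered to $(1-\frac1{p-1})i$. Thus Theorem \ref{main}
contains their theorem, and it proves their conjecture \cite[Remark 5.1]{WY}. The
case $n=1$ was known \cite{FSY,H20}. The same argument answers the question of Fu
and Wan for all $n$ when $p$ is odd (Theorem \ref{finite}).

The proof in \cite{WY}, which follows \cite{H17}, constructs a symmetric power of
infinite rank, finds a basis of its cohomology for a truncated connection, and
transfers this basis, with estimates, to the true connection. We need none of
these steps. For finite $k$ and $q=p$, Dwork's trace formula writes the
$L$-function as $P(T)/P(pT)$ with $P$ a Fredholm determinant. The valuation of
$P(T)$ exceeds its standard lower bound by the length of a finite module $Q_T$.
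A look at one monomial shows that the connection embeds $Q_{pT}$ in $Q_T$. So the
excess of the numerator is at least that of the denominator, and the two standard
bounds may be subtracted.

The operators we use, and the formula $P(T)/P(pT)$, are taken from
\cite{Ro,HS17,HS24}. The lattices defining $Q_T$ are analogous to those of Mazur
\cite{Ma} and Nygaard \cite{Ny}, and Lemma \ref{index} is an elementary analogue
of Milne's formula \cite{Mi} for the $p$-adic size of zeta values (see also
\cite{Hy}). The new ingredient is the injection, Lemma \ref{inject}.

The paper is arranged as follows. Section 2 derives the known relative theory in
the form we need. Section 3 takes symmetric powers, Section 4 proves Theorem
\ref{main}, and Section 5 returns to finite $k$. Besides the facts on
$\pi_j(\bar t)$ recalled above, the proof of Theorem \ref{main} quotes only the
basic properties of Dwork's splitting function and of Fredholm determinants.

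\section{Relative cohomology}

We take $q=p$ until Theorem \ref{estimate}, and write $\ord=\ord_p$. Let
$E(x)=\exp(\sum_{i\ge0}x^{p^i}/p^i)\in\mathbb Z_p[[x]]$. By \cite[\S4]{Dw}, the
series $\sum x^{p^i}/p^i$ has a zero $\gamma$ with $\ord\gamma=1/(p-1)$ such that
$\theta(x):=E(\gamma x)$ satisfies
\begin{equation}\label{split}
\theta(x)\theta(x^p)\cdots\theta(x^{p^{m-1}})
=\zeta_p^{\Tr_{\mathbb F_{p^m}/\mathbb F_p}(\bar x)}
\qquad\text{if }x^{p^m-1}=1.
\end{equation}
Let $\Omega$ be a finite extension of $\mathbb Q_p(\gamma)$, which we enlarge when
convenient, with ring of integers $\OO$ and uniformizer $\varpi$.

We use the following results of Serre \cite[\S\S5--7]{Se} on a completely
continuous operator $\beta$ of a Banach space over $\Omega$ with an orthonormal
basis. Its trace is the sum of its diagonal entries in any such basis. The series
$\det(1-T\beta)=\exp(-\sum_m\Tr(\beta^m)T^m/m)$ is entire, and such determinants
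are multiplicative. For $T_0\in\Omega^*$, the order of vanishing at $T_0$ is the
dimension of the generalized eigenspace of $\beta$ for $1/T_0$, and if it is zero
then $1-T_0\beta$ is invertible.

In any number $d$ of variables, put
$\psi(\sum c_\nu x^\nu):=\sum c_{p\nu}x^\nu$. Let $\Phi=\sum\Phi_\nu x^\nu$ be a
square matrix of power series with $\Phi_\nu\to0$. The diagonal entries of
$\psi^m\circ\Phi$ in the monomial basis add up to $\sum_\nu\Tr\Phi_{(p^m-1)\nu}$.
This gives Dwork's trace formula
\begin{equation}\label{trace}
(p^m-1)^d\,\Tr(\psi^m\circ\Phi)=\sum_x\Tr\Phi(x),
\end{equation}
where $x$ runs over the $d$-tuples of $(p^m-1)$-th roots of unity.

Set $g(x):=\sum_{l\ge0}p^l\gamma_lx^{p^l}$, where
$\gamma_l:=\sum_{i\le l}\gamma^{p^i}/p^i=-\sum_{i>l}\gamma^{p^i}/p^i$. The second
expression gives $\ord(p^{l+1}\gamma_l)=p^l\ord(p\gamma)$. Hence
\begin{equation}\label{g}
x\theta'(x)/\theta(x)=g(x)-pg(x^p),\qquad
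pg(x)\in p\gamma x\cdot\OO[[p\gamma x]]^\times.
\end{equation}
Take variables $x_0,\ldots,x_n$ and define
\begin{gather*}
t:=x_0\cdots x_n,\qquad z:=\gamma^{n+1}t,\qquad Z:=p^{n+1}z,\\
B:=\OO[[p\gamma x_0,\ldots,p\gamma x_n]]\ \subset\
C:=\OO[[\gamma x_0,\ldots,\gamma x_n]],\\
F:=\theta(x_0)\cdots\theta(x_n),\qquad\alpha:=\psi\circ F,\qquad
D_i:=x_i\frac{\partial}{\partial x_i}+g(x_i).
\end{gather*}
From \eqref{g}, and from $F\in C$ and $\ord\gamma^p=\ord(p\gamma)$, we get
\begin{equation}\label{alpha}
\alpha D_i=pD_i\alpha,\qquad\alpha(z^{-r}C)\subset B\quad(0\le r<p).
\end{equation}
The operators $pD_i$ commute and preserve $B$, and $\Delta_i:=p(D_i-D_0)$ is
$\OO[[Z]]$-linear for $1\le i\le n$. Let $e_0:=1$ and
$e_j:=g(x_1)\cdots g(x_j)\in C$ for $1\le j\le n$.

\begin{lem}\label{basis}
The elements $\Delta_1^{\mu_1}\cdots\Delta_n^{\mu_n}(Z^rp^je_j)$, with
$\mu_i,r\ge0$ and $0\le j\le n$, form a topological basis of $B$: each element of
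$B$ is uniquely an infinite $\OO$-linear combination of them.
\end{lem}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $B$. All such combinations converge
$\mathfrak m$-adically, since $\Delta_i\mathfrak m^l\subset\mathfrak m^{l+1}$.
Both $B$ and $\prod\OO$ are $\varpi$-adically complete and torsion free, so it
suffices to prove the claim modulo $\varpi$.

Put $y_i:=pg(x_i)$. By \eqref{g}, $B=\OO[[y_0,\ldots,y_n]]$ and $Z$ is a unit
times $y_0\cdots y_n$. Modulo $\varpi$, the operator $\Delta_i$ is multiplication
by $y_i-y_0$. The quotient of $B/\varpi$ by $y_1-y_0,\ldots,y_n-y_0,Z$ is
$(\OO/\varpi)[y_0]/(y_0^{n+1})$, and the $p^je_j=y_1\cdots y_j$ are a basis of it.
So these $n+1$ elements are a system of parameters of the regular local ring
$B/\varpi$, which is therefore free over the power series ring in them, with basis
$\{p^je_j\}$.
\end{proof}

Thus the relative cohomology $H:=B/\sum_i\Delta_iB$ is free over $\OO[[Z]]$ with
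basis $\{p^je_j\}$, and $\alpha$ and $pD_0$ act on it. We regard $H$ as a
submodule of $\bigoplus_j\Omega[[t]]e_j$, on which matrices act by
$Ae_j=\sum_iA_{ij}e_i$.

\begin{thm}[cf. \cite{SP0,HS17,AS}]\label{relative}
There are square matrices $G(t)$ and $A(t)$ of size $n+1$ over $\Omega[[t]]$ with
the following properties.
\begin{enumerate}
\item $Ge_j=e_{j+1}$ for $j<n$, and $Ge_n\in zH$.
\item $A(t)G(t)=tA'(t)+pG(t^p)A(t)$.
\item $A=\diag(1,p,\ldots,p^n)A^\circ$, where $A^\circ$ has entries in $\OO[[z]]$
and $A^\circ(0)$ is lower triangular with ones on the diagonal.
\item Put $A_m(t):=A(t^{p^{m-1}})\cdots A(t^p)A(t)$. If $\bar t$ has degree $d$
and Teichm\"uller lift $\hat t$, the eigenvalues of $A_d(\hat t)$ are
$\pi_0(\bar t),\ldots,\pi_n(\bar t)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Define $G$ by writing $D_0=t\frac d{dt}+G$ on $H[1/p]$. There
$D_0e_j=D_{j+1}e_j=e_{j+1}$ for $j<n$, while $D_0e_n=g(x_0)\cdots g(x_n)\in zB$.

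(2) For $0\le r<p$, let $A^{(r)}(t)e_j$ be the class of $\alpha(t^{-r}e_j)$ in
$H[1/p]$, and put
$$A(t):=\sum_{r=0}^{p-1}t^rA^{(r)}(t^p).$$
Each element of $H[1/p]$ is a finite sum of terms $f(t^p)t^{-r}e_j$, and both
$\alpha$ and $\psi\circ A$ send such a term to $f(t)A^{(r)}(t)e_j$. Hence
$\alpha=\psi\circ A$ on $H[1/p]$. The relation $\alpha D_0=pD_0\alpha$ now says
that $\psi\circ(AG-tA'-pG(t^p)A)$ kills every $t^le_j$, which proves (2).

(3) By \eqref{alpha}, row $i$ of $A^{(r)}$ has entries in
$p^i\gamma^{(n+1)r}\OO[[Z]]$. The substitution $t\mapsto t^p$ turns $Z$ into a
unit times $z^p$, so row $i$ of $A$ has entries in $p^i\OO[[z]]$. The constant
term of $\alpha(1)$ is $1$, whereas $e_1,\ldots,e_n$ and the elements of
$\Delta_iB$ have constant term $0$. So $A_{00}(0)=1$. By (1) and (2),
$A(0)e_j=p^jG(0)^jA(0)e_0$, which is $p^je_j$ plus a combination of
$e_{j+1},\ldots,e_n$.

(4) For $m\ge1$ and $l\ge0$, consider $\varphi:=\alpha^m\circ Z^l$ on $B$. By
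\eqref{alpha} it sends $(p\gamma x)^\nu$ into $p^{|\nu|}B$. Its transpose is
therefore completely continuous on the Banach space of continuous linear forms
$B\to\Omega$, and its trace may be computed in any topological basis of $B$. Since
$\varphi\Delta_i=p^m\Delta_i\varphi$, in the basis of Lemma \ref{basis} the
diagonal block indexed by $\mu$ is $p^{m|\mu|}$ times the matrix of $\varphi$ on
$H$. Summing over $\mu$ gives
$$\Tr(\varphi\mid H)=(1-p^m)^n\Tr(\varphi\mid B).$$
On $H$ we have $\varphi=\psi^m\circ Z^lA_m$. Applying \eqref{trace} to both sides,
we obtain
$$\sum_tt^l\Tr A_m(t)=(-1)^n\sum_x(x_0\cdots x_n)^l\,
F(x)F(x^p)\cdots F(x^{p^{m-1}}),$$
where $t$ and the $x_i$ run over the $(p^m-1)$-th roots of unity. As $l$ is
arbitrary, we may equate the contributions of each value of $t=x_0\cdots x_n$.
Replacing $m$ by $dm$ and using \eqref{split}, we find
$\Tr(A_d(\hat t)^m)=(-1)^n\Kl_n(\bar t,m)$ for all $m\ge1$.
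\end{proof}

\section{Symmetric powers}

Fix $k\ge1$, write $L_k(T):=L(\Sym^k\Kl_n,T)$, and from now on treat
$e_0,\ldots,e_n$ as indeterminates. A \emph{monomial} is an expression
$u=z^re_0^{i_0}\cdots e_n^{i_n}$ with nonnegative exponents and
$i_0+\cdots+i_n=k$. Its \emph{weight} $w(u)$ and the monomial $u^*$ are defined by
$$w(u):=(n+1)r+i_1+2i_2+\cdots+ni_n,\qquad
u^*:=z^{pr}e_0^{i_0}\cdots e_n^{i_n}.$$
Let $V$ be the Banach space of series $\xi=\sum_u\xi_uu$ with $\xi_u\in\Omega$
tending to $0$. Put
$$M:=\{\xi\in V:\ord\xi_u\ge0\text{ for all }u\},\qquad
M':=\{\xi\in V:\ord\xi_u\ge w(u)\text{ for all }u\}.$$
Thus $M'$ is the $k$-th symmetric power of $H$ over $\OO[[Z]]$. Let $A$ act on
$\Omega[[t]][e_0,\ldots,e_n]$ as an $\Omega[[t]]$-algebra endomorphism, $G$ as an
$\Omega[[t]]$-linear derivation, and $\psi$ through the coefficients. Define
$$\beta:=\psi\circ A,\qquad\partial:=t\frac d{dt}+G.$$

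\begin{lem}\label{operators}
We have $\beta M\subset M'$, $\partial M\subset M$, $p\partial M'\subset M'$ and
$\beta\partial=p\partial\beta$. Moreover, for $\xi\in V$ and
$u=z^re_0^{i_0}\cdots e_n^{i_n}$,
\begin{align}
(\partial\xi)_u&=r\xi_u+\sum_{w(v)<w(u)}a_{u,v}\,\xi_v,\label{d}\\
p^{-w(u)}(\beta\xi)_u&=\varepsilon_u\xi_{u^*}+\sum_{w(v)<w(u^*)}b_{u,v}\,\xi_v,
\label{b}
\end{align}
with $a_{u,v},b_{u,v}\in\OO$ and $\varepsilon_u\in\OO^\times$.
\end{lem}

\begin{proof}
By Theorem \ref{relative}(1) and (3), both $Ge_j$ and $A^\circ e_j-e_j$ have
coefficients in $\OO$ and involve only terms $z^re_i$ with $(n+1)r+i>j$. Hence
$Gv$ and $A^\circ v-v$ are integral and involve only weights greater than $w(v)$.
The map $\psi\circ\diag(1,p,\ldots,p^n)$ sends $u^*$ to a unit times $p^{w(u)}u$
and kills all monomials not of the form $u^*$. This proves \eqref{d}, \eqref{b}
and $\beta M\subset M'$. The inclusions for $\partial$ hold because $G$ has
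entries in $\OO+z\OO[[Z]]$ and $pGH\subset H$. Finally, Theorem \ref{relative}(2)
and the Leibniz rule give $A\circ\partial=(t\frac d{dt}+pG(t^p))\circ A$. Applying
$\psi$ yields $\beta\partial=p\partial\beta$.
\end{proof}

Since $\beta M\subset M'$, the operator $\beta$ is completely continuous on $V$.
Let $P(T):=\det(1-T\beta\mid V)$. By \eqref{trace},
$$(p^m-1)\Tr(\beta^m)=\sum_{t^{p^m-1}=1}\Tr\Sym^kA_m(t).$$
By Theorem \ref{relative}(4), the right side is the coefficient of $T^m/m$ in
$\log L_k(T)$. Therefore
\begin{equation}\label{quotient}
L_k(T)=P(T)/P(pT).
\end{equation}

\begin{lem}\label{poles}
$L_k(T)$ has no pole in the disc $\ord T>-k-1$, and so converges there.
\end{lem}

\begin{proof}
Suppose that $1/(p\lambda)$ is a pole, with $\lambda\in\Omega^*$. By
\eqref{quotient}, the generalized eigenspace of $\beta$ for $\lambda$ has larger
dimension than the one for $p\lambda$. As $\partial$ maps the first to the second
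and its kernel is $\beta$-stable, there is $\xi\ne0$ with $\partial\xi=0$ and
$\beta\xi=\lambda\xi$.

Let $\eta$ be the part of $\xi$ of lowest weight, say $j$. By \eqref{d}, $\eta$
does not involve $z$, and then \eqref{b} gives $\ord\lambda=j$. The derivation
$G(0)$ raises weights by exactly one, so putting $z=0$ in $\partial\xi=0$ gives
$G(0)\eta=0$. Write $\eta=e_0^l\eta_1$ with $e_0\nmid\eta_1$. Then
$le_1\eta_1=-e_0G(0)\eta_1$, which forces $l=0$. So some monomial of $\eta$ is
free of $e_0$, and $j\ge k$.
\end{proof}

\section{$p$-adic estimates}

Write $x_+:=\max(x,0)$, and let $\ell$ be the length of $\OO$-modules, scaled so
that $\ell(\OO/c\OO)=\ord c$. Let $T\in\Omega^*$ be such that $s:=-\ord T$ is not
an integer. Define
$$M_T:=M+TM'=\{\xi\in V:\ord\xi_u\ge-(s-w(u))_+\text{ for all }u\}.$$
Since $\beta M\subset M'$, we may form the quotient
$$Q_T:=M_T/(1-T\beta)M.$$

\begin{lem}\label{index}
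If $P(T)\ne0$, then $\ell(Q_T)=\ord P(T)+\sum_u(s-w(u))_+$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the diagonal operator that divides $u$ by $Tp^{w(u)}$ if
$w(u)<s$ and fixes the other monomials. Then $\Lambda M_T=M$. So
$U:=\Lambda(1-T\beta)$ preserves $M$, we have $Q_T\cong M/UM$, and the claim is
that $\ell(M/UM)=\ord\det U$.

Split $U$ into blocks $U_{ij}$, where the index $1$ refers to the finitely many
monomials of weight less than $s$ and the index $2$ to the rest. Since
$\beta M\subset M'$, we have $U_{22}\equiv1\pmod\varpi$, so $U_{22}$ is invertible
over $\OO$ and its determinant is a unit. Block row and column operations over
$\OO$ turn $U$ into $\diag(U_{11}-U_{12}U_{22}^{-1}U_{21},\,U_{22})$. This reduces
the claim to the case of a finite matrix, where it follows from the Smith normal
form.
\end{proof}

\begin{lem}\label{inject}
If $P(T)P(pT)\ne0$, then $\partial$ induces an injection $Q_{pT}\to Q_T$.
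\end{lem}

\begin{proof}
By Lemma \ref{operators}, $\partial M_{pT}\subset M_T$ and
$\partial(1-pT\beta)=(1-T\beta)\partial$, so the map is well defined. Suppose that
it is not injective. Since $1-pT\beta$ and $1-T\beta$ are invertible on $V$, there
is $\xi\in V\setminus M$ with $(1-pT\beta)\xi\in M_{pT}$ and $\partial\xi\in M$.
After multiplying $\xi$ by a positive power of $\varpi$, we have
$$\xi\in M\setminus\varpi M,\qquad\partial\xi\in\varpi M,\qquad
\xi-pT\beta\xi\in\varpi M_{pT}.$$
The numbers $\xi_u$ and $p^{-w(u)}(\beta\xi)_u$ lie in $\OO$, so the last
condition says that
\begin{alignat}{2}
\xi_u&\equiv0\pmod\varpi&\qquad&\text{if }w(u)>s-1,\label{high}\\
p^{-w(u)}(\beta\xi)_u&\equiv0\pmod\varpi&&\text{if }w(u)<s-1.\label{low}
\end{alignat}
Choose a monomial $v$ of least weight such that $\xi_v$ is a unit. By
\eqref{high}, $w(v)<s-1$. By \eqref{d} and $\partial\xi\in\varpi M$, the exponent
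of $z$ in $v$ is divisible by $p$, so $v=u^*$ for some $u$. By \eqref{b},
$p^{-w(u)}(\beta\xi)_u$ is a unit. But $w(u)\le w(v)<s-1$, which contradicts
\eqref{low}.
\end{proof}

\begin{thm}\label{estimate}
Let $q=p^a$ be arbitrary and write $L(\Sym^k\Kl_n,T)=\sum_mc_mT^m$. For all
$m\ge0$ and all real $s$ with $0\le s\le k+1$,
\begin{equation}\label{bound}
\ord_qc_m\ge ms-\sum_{i\ge0}h_i\,(s-i)_+.
\end{equation}
\end{thm}

\begin{proof}
First let $q=p$. By continuity we may assume that $s$ is rational, lies in
$(0,k+1)$, and avoids a given discrete subset of this interval. Choose $T$ with
$\ord T=-s$, enlarging $\Omega$. The series $L_k(T)$ converges by Lemma
\ref{poles}. We may thus assume that $s\notin\mathbb Z$, that $P(T)P(pT)\ne0$, and
that only one term of $\sum c_mT^m$ has least valuation. Then \eqref{quotient} and
Lemmas \ref{index} and \ref{inject} give
\begin{align*}
\ord c_m-ms&\ge\ord L_k(T)\\
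&=\ell(Q_T)-\ell(Q_{pT})-\sum_u\big[(s-w(u))_+-(s-1-w(u))_+\big]\\
&\ge-\sum_u\big[(s-w(u))_+-(s-1-w(u))_+\big].
\end{align*}
Each bracket is nonnegative. A monomial is determined by $(i_1,\ldots,i_n,r)$, so
the number of monomials of weight $i$ is at most the coefficient of $X^i$ in
$\prod_{j=1}^{n+1}(1-X^j)^{-1}$, which is $h_0+\cdots+h_i$. Hence the last sum is
at most
$$\sum_i(h_0+\cdots+h_i)\big[(s-i)_+-(s-1-i)_+\big]=\sum_ih_i\,(s-i)_+.$$
This proves \eqref{bound} for $q=p$.

For $q=p^a$, comparing logarithms of the Euler products gives
$\sum_mc_mT^{am}=\prod_{\omega^a=1}L_k(\omega T)$, where $L_k$ is still the
$L$-function over $\mathbb F_p$. The bound for each of the $a$ factors gives
$\ord_pc_m\ge ams-a\sum_ih_i(s-i)_+$, which is \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{limit} and Theorem \ref{estimate}, the coefficients of
$L(\Sym^{\kappa,\infty}\Kl_n,T)$ satisfy \eqref{bound} for every $s\ge0$. Let
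$s_1\le s_2\le\cdots$ be the slopes of the Hodge polygon, so that $i$ occurs $h_i$
times. For $m\ge1$ and $s=s_m$, the right side of \eqref{bound} is
$$ms_m-\sum_{j\le m}(s_m-s_j)=s_1+\cdots+s_m,$$
the height of the Hodge polygon at $m$. As this polygon is convex, the theorem
follows.
\end{proof}

\section{Finite symmetric power $L$-functions}

In \cite[Section 5]{WY}, the bound for the infinite symmetric power is applied to
the slopes of $L(\Sym^k\Kl_n,T)$ that are at most $k$. Our argument bounds the
whole polygon. For this we use the theorem of Fu and Wan \cite{FW1,FW3} that
$L(\Sym^k\Kl_n,T)$ is a polynomial unless $p$, $n$ and $k$ are all even; see
\cite[Section 2]{HS24} for this formulation.

\begin{thm}\label{finite}
Suppose that $p$, $n$ and $k$ are not all even. Then the Hodge polygon is a lower
bound for the $q$-adic Newton polygon of $L(\Sym^k\Kl_n,T)$.
\end{thm}

\begin{proof}
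In Theorem \ref{estimate}, the condition $s\le k+1$ served only to make $L_k(T)$
converge. Here $L_k$ is a polynomial, so \eqref{bound} holds for all $s\ge0$. Take
$s=s_m$ as above.
\end{proof}

\begin{rmk}
The bound of Theorem \ref{main} can be attained. For $n=1$, $q=2$ and $\kappa$
odd, Haessig \cite{H20} showed that the slopes of
$L(\Sym^{\kappa,\infty}\Kl_1,T)$ are exactly $0,2,4,\ldots$.
\end{rmk}

\end{document}
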